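# Exact Second-Order Coherence of Bright Confined Exciton-Polariton Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the photon statistics of a confined polariton gas that is pumped incoherently in one level and relaxes by phonon scattering. In the limit of slow spontaneous scattering and large occupation, we find the stationary state exactly for any number of modes, any fixed temperature and generic rates. The condensed modes have independent Gamma-distributed intensities. The ground state obeys $g^{(2)}(0)=1+\bar n_M/\bar n_0$, where $\bar n_M$ and $\bar n_0$ are the mean occupations of the pumped level and the ground state. Excess bunching therefore survives in an arbitrarily bright condensate. The solution yields two-sided bounds on the effect of confinement, an explicit pump-independent plateau, and the correlation seen by a slow detector.

*Introduction.—* The zero-delay correlation $g^{(2)}(0)$ equals 2 for thermal light and 1 for an ideal laser. Polariton condensates often remain between these values far above threshold. Klaas *et al.* [1] measured a plateau of $g^{(2)}(0)$ that rises with the diameter of a micropillar. They reproduced the size trend with quantum-jump simulations [2] in which one excited level is pumped and the polaritons relax by emitting phonons. The simulations give no formula for the excess $g^{(2)}(0)-1$, and leave open whether it persists at macroscopic occupation.

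Analytical work has treated other regimes. Schwendimann and Quattropani [3] obtained excess noise from pair scattering within an approximate reduced master equation. Shishkov *et al.* [4,5] found the full multimode density matrix when thermalization is faster than pumping and loss. In that limit $g^{(2)}(0)$ falls to unity as the condensate grows.

In semiconductor cavities, however, spontaneous phonon scattering is typically much slower than radiative decay [6]. For this regime, the Bose-selection theory of Vorberg *et al.* [7] predicts which modes condense. It factorizes number correlations and so does not give $g^{(2)}(0)$. Strong bunching in bosonic cascades has been found numerically [8].

In this Letter, we solve the slow-scattering regime without a factorization or a small-fluctuation expansion. We prove that the quantum master equation has an explicit limiting stationary state, which gives all equal-time intensity correlations of the condensed modes.

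The derivation builds on the Lotka–Volterra form of bosonic kinetics [9] and on Kerner's Gibbs ensemble for such equations [10]. Gamma laws also occur in population models whose noise is matched to that ensemble [11]. Here no matching is imposed. We show that the noise of one pumped level selects a unique ensemble and fixes its width.

*Model details.—* The trap has modes $k=0,\dots,M$ in order of increasing energy, with $M\ge1$. The Hamiltonian is

$$\hat H=\sum_kE_k\hat a_k^\dagger\hat a_k+\sum_{j,k}U_{jk}\hat a_j^\dagger\hat a_k^\dagger\hat a_k\hat a_j ,$$

with arbitrary real $U_{jk}$. These are all the energy-conserving two-body terms when different pairs of levels have different total energies.

As in Ref. [1], only the top level is pumped. We write the pump as in Ref. [4], with jump operators $\sqrt P\,\hat a_M^\dagger$ and $\sqrt P\,\hat a_M$, which inject a net $P$ polaritons per unit time. Radiative decay is described by $\sqrt{\kappa_k}\,\hat a_k$ with $\kappa_k>0$, and phonon scattering by $\sqrt{R_{kj}}\,\hat a_k^\dagger\hat a_j$. For $k<j$,

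$$R_{kj}=\gamma_{kj}(1+\nu_{kj}),\qquad R_{jk}=\gamma_{kj}\nu_{kj},$$

where $\gamma_{kj}\ge0$ and $\nu_{kj}$ is the thermal phonon number. The matrix $A_{kj}=R_{kj}-R_{jk}$ is antisymmetric and equals $\gamma_{kj}$ for $k<j$.

Every jump maps Fock states to Fock states, and $\hat H$ is diagonal in that basis. The populations and photon counts are therefore exactly those of a Markov chain with generator

$$\begin{aligned}\mathcal Lf={}&P(n_M+1)[f(n+e_M)-f(n)]+\sum_k(\kappa_k+P\delta_{kM})n_k[f(n-e_k)-f(n)]\\&+\sum_{j\ne k}R_{kj}n_j(n_k+1)[f(n+e_k-e_j)-f(n)].\end{aligned}\tag{1}$$

We define the *bright limit* by

$$\gamma_{kj}\to\varepsilon\gamma_{kj},\qquad P\to P/\varepsilon,\qquad x=\varepsilon n,\qquad\varepsilon\to0 .$$

Spontaneous scattering becomes slow, while stimulated scattering stays comparable to loss. The ratio of the pump to its threshold is held fixed. A similar scaling underlies Ref. [7].

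Let $\lambda_k(y)=(Ay)_k-\kappa_k$ be the net gain of mode $k$. A *fixed point* is a vector $y\ge0$ with

$$y_k\lambda_k(y)+P\delta_{kM}=0\quad\text{for all }k.\tag{2}$$

Summing over $k$ gives $\sum_k\kappa_ky_k=P$. We write $\bar n$ for a fixed point with $\lambda_k(\bar n)\le0$ for all $k$.

Such a point exists. Add a source $\eta>0$ to every component of Eq. (2). The associated flow preserves a large simplex, so Brouwer's theorem gives an equilibrium, and there all $\lambda_k<0$. Now let $\eta\to0$ along a subsequence.

The rescaled equations are solved by $\bar n/\varepsilon$. The formulas for $g^{(2)}$ below are invariant under this rescaling, so they can be read with the rates and occupations of the physical device.

Let $B=\{k:\bar n_k>0\}$ be the set of bright modes, which contains $M$. Put $S=B\setminus\{M\}$ and $\Theta=\bar n_M$. We assume three nondegeneracy conditions:

- (a) $\lambda_k(\bar n)<0$ for every $k\notin B$.
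- (b) For each $i\in B$, the nonzero numbers among $A_{ki}$, $k\in S$, are pairwise different.
- (c) No other fixed point vanishes outside $B$ and has $y_M=\Theta$.

We show below that they hold for almost all $(\gamma,\kappa,P)$.

*Results and discussion.—* Our main result is the following.

**Theorem 1.** *Assume (a)–(c). In the bright limit, the stationary distribution of $x$ converges weakly, and with all moments, to the distribution $\pi$ in which $x_k=0$ for $k\notin B$ and the other intensities are independent, with density*

$$\prod_{k\in B}\frac{x_k^{\bar n_k/\Theta-1}\,e^{-x_k/\Theta}}{\Gamma(\bar n_k/\Theta)\,\Theta^{\bar n_k/\Theta}} .\tag{3}$$

The mean-field occupations are thus exact in this limit, although the relative fluctuations do not vanish. For every bright mode,

$$\boxed{\,g_k^{(2)}(0)=1+\frac{\bar n_M}{\bar n_k}\,},\qquad g_k^{(m)}(0)=\prod_{l=1}^{m-1}\Big(1+l\,\frac{\bar n_M}{\bar n_k}\Big).\tag{4}$$

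The pumped level is thermal, and its occupation sets the Fano factor of every condensate that it feeds, directly or indirectly. Neither the temperature nor $U_{jk}$ enters.

For the total output field $\sum_k\sqrt{\kappa_k}\,\hat a_k$ considered in Ref. [1], the Fock-diagonal stationary state gives

$$g^{(2)}_{\rm out}(0)=2-P^{-2}\sum_{k\in B}\kappa_k^2\,\bar n_k(\bar n_k-\bar n_M).$$

From now on the ground state is bright, and $g^{(2)}$ refers to it. Its coherence is bounded by the relaxation rates:

$$\min_{k<M}\left[\frac{\gamma_{0k}}{\gamma_{kM}}+\frac{\kappa_k}{\gamma_{kM}\bar n_0}\right]\le g^{(2)}(0)-1\le\frac{\kappa_0}{\gamma_{0M}\bar n_0}.\tag{5}$$

Here $\gamma_{00}=0$, and an expression with a zero denominator counts as infinite. The upper bound follows from $\lambda_0=0$, which reads $\sum_j\gamma_{0j}\bar n_j=\kappa_0$. For the lower bound, take the highest mode $k\in S$. Then $\lambda_k=0$ gives

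$$\gamma_{kM}\Theta=\kappa_k+\sum_{j<k}\gamma_{jk}\bar n_j\ge\kappa_k+\gamma_{0k}\bar n_0 .$$

Equations (4) and (5) have three consequences.

(i) *Slow approach to coherence.* If $B=\{0,M\}$, then $\Theta=\kappa_0/\gamma_{0M}$, and

$$g^{(2)}(0)=1+\frac{\kappa_0}{\kappa_M}\frac{P_{\rm th}}{P-P_{\rm th}},\qquad P_{\rm th}=\frac{\kappa_0\kappa_M}{\gamma_{0M}} .\tag{6}$$

This case occurs when $P>P_{\rm th}$ and $\gamma_{kM}\Theta<\kappa_k+\gamma_{0k}\bar n_0$ for all intermediate $k$. It is always reached at strong pumping if all $\gamma_{0k}$ with $k\ge1$ are positive.

For equal lifetimes, Eq. (6) is $g^{(2)}(0)=P/(P-P_{\rm th})$. At $5P_{\rm th}$ the value is $5/4$, however many polaritons the condensate contains.

There is an independent check at finite occupation. Take $M=1$, $\gamma_{01}<\kappa_0$ and $P=(\kappa_0+\kappa_1)(\kappa_0/\gamma_{01}-1)$. Substitution shows that the distribution proportional to $(1-\gamma_{01}/\kappa_0)^{n_0+n_1}$ is exactly stationary for Eq. (1). It has $g^{(2)}(0)=2$, which is the bright-limit value of Eq. (6) at this pump.

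(ii) *Confinement.* Golden-rule rates between normalized modes carry a factor of the inverse trap area $\mathcal A$. Suppose that a family of pillars has $\gamma_{0M}\ge c_-/\mathcal A$ and $\gamma_{kM}\le c_+/\mathcal A$ for all $k$. With $\kappa_{\min}=\min_k\kappa_k$, Eq. (5) gives

$$\frac{\kappa_{\min}}{c_+}\,\frac{\mathcal A}{\bar n_0}\le g^{(2)}(0)-1\le\frac{\kappa_0}{c_-}\,\frac{\mathcal A}{\bar n_0}.\tag{7}$$

Coherence is then controlled by the ground-state density. At equal ground-state intensity, which is the comparison made in Fig. 4 of Ref. [1], the excess bunching is linear in the area up to these constants. This holds for any number of intermediate levels.

(iii) *Plateau.* Suppose that the direct transition is closed, $\gamma_{0M}=0$, and that $\gamma_{0k},\gamma_{kM}>0$ for $0<k<M$, with $M\ge2$. The condition $\lambda_0\le0$ bounds the intermediate occupations uniformly in $P$. The conditions $\lambda_k\le0$ then give $\gamma_{kM}\Theta\le\gamma_{0k}\bar n_0+\text{const}$, so $\sum_k\kappa_k\bar n_k=P$ forces $\bar n_0\to\infty$. Together with Eq. (5), this yields

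$$\lim_{P\to\infty}g^{(2)}(0)=1+\min_{0<k<M}\frac{\gamma_{0k}}{\gamma_{kM}} .\tag{8}$$

Here the bright limit is taken first, and we assume that the minimizing level $k$ is unique.

The gains of the other intermediate levels tend to $-\infty$. Hence $B=\{0,k,M\}$ at large $P$, and (a) and (b) hold. To check (c), let $y$ be a fixed point supported in $B$ with $y_M=\Theta$. The sum rule requires $y_0>0$ or $y_k>0$. The first implies $y_k=\bar n_k$ and the second implies $y_0=\bar n_0$, so $y=\bar n$.

Thus phonon relaxation alone can produce a pump-independent plateau above unity. A weak direct channel ends the plateau when $\bar n_M$ reaches $\kappa_0/\gamma_{0M}$, after which Eq. (6) applies.

Real detectors integrate over a finite time. Let $K$ be the number of ground-state photons emitted during a gate of length $T$, and set $g_T^{(2)}=\langle K(K-1)\rangle/\langle K\rangle^2$.

**Theorem 2.** *Assume (a)–(c) and $\bar n_0>0$. There is a constant $s$, independent of $T$, such that every limit point of $g^{(2)}_T$ in the bright limit satisfies*

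$$\left|\sqrt{g_T^{(2)}-1}-\sqrt{\frac{2P\bar n_M}{T}}\,\left|\frac{\partial\ln\bar n_0}{\partial P}\right|\right|\le\frac sT .\tag{9}$$

The bunching seen by a slow detector is therefore fixed by the slope of the input-output curve. In case (i) with equal decay rates $\kappa$, it is

$$g_T^{(2)}-1=\frac{2}{\kappa T}\,g^{(2)}(0)\,[g^{(2)}(0)-1]+O(T^{-3/2}).$$

*Theoretical description.—* Steps 1–4 prove Theorem 1, Step 5 proves Theorem 2, and Step 6 shows that the assumptions are generic.

*Step 1: the limiting equation.* Let $N=\sum_kn_k$ and $F_m=N(N-1)\cdots(N-m+1)$. Scattering conserves $N$. Using $n_M\le N$ in Eq. (1), we find

$$\mathcal LF_m\le m^2PF_{m-1}-m\kappa_{\min}F_m .$$

By the Foster–Lyapunov criterion [12], the chain does not explode and has a stationary distribution with finite moments. This distribution is unique, because the vacuum can be reached from every state. Averaging the inequality gives $\langle F_m\rangle\le m!\,(P/\kappa_{\min})^m$. After rescaling, every moment of $x$ is therefore bounded uniformly in $\varepsilon\le1$.

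It suffices to show that every weak limit point $\rho$ of the stationary distributions equals $\pi$. The moments then converge by uniform integrability.

A *test function* will be a smooth function on the closed orthant whose derivatives are polynomially bounded. Taylor expansion shows that the rescaled generator $\mathcal L_\varepsilon$ satisfies $|\mathcal L_\varepsilon f-Lf|\le\varepsilon\times(\text{polynomial})$ on test functions, where

$$L=\sum_kx_k\lambda_k(x)\,\partial_k+P\,\partial_M\,x_M\,\partial_M .$$

Consequently

$$\int Lf\,d\rho=0 .\tag{10}$$

Equation (10) has additional solutions in which some modes stay empty. To exclude them we need one more property of the quantum dynamics. For $k<M$, the number $n_k$ increases at rate $b_k(n_k+1)$ and decreases at rate $d_kn_k$, with

$$b_k=\varepsilon\sum_jR_{kj}n_j,\qquad d_k=\kappa_k+\varepsilon\sum_jR_{jk}(n_j+1).$$

The harmonic number $H(n_k)=\sum_{i=1}^{n_k}1/i$ obeys

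$$\mathcal L_\varepsilon H=b_k-d_k\mathbf 1_{n_k>0}\ \ge\ b_k-d_k=\lambda_k(x)-\varepsilon\sum_jR_{jk}.$$

Its stationary average vanishes. Letting $\varepsilon\to0$ gives

$$\int\lambda_k\,d\rho\le0\qquad(k<M).\tag{11}$$

*Step 2: selection of the bright modes.* We use an invasion-rate argument of the kind familiar from stochastic persistence theory [13].

For $k<M$, insert $f\,x_k/(x_k+\delta)$ into Eq. (10) and let $\delta\to0$. The derivative of the second factor contributes $f\lambda_k\,x_k\delta/(x_k+\delta)^2$, whose integral vanishes by dominated convergence. So the restrictions of $\rho$ to $x_k>0$ and to $x_k=0$ each satisfy Eq. (10).

Repeating this for all $k<M$, we write $\rho=\sum_Fw_F\rho_F$. The probability measure $\rho_F$ satisfies Eq. (10) and lives on the face where, for $k<M$, $x_k>0$ exactly when $k\in F$.

Let $w_F>0$, and let $y$ be the mean of $\rho_F$. The test functions $\ln(x_k+\delta)$, with $\delta\to0$, give $\lambda_k(y)=0$ for $k\in F$. The test function $\sum_kx_k$ gives $\sum_k\kappa_ky_k=P$. Since $y\cdot Ay=0$, it follows that $y_M\lambda_M(y)=-P$. Thus $y$ is a fixed point.

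Antisymmetry also gives $\sum_k(y_k-\bar n_k)[\lambda_k(y)-\lambda_k(\bar n)]=0$. Using Eq. (2) for both vectors, this becomes

$$\sum_{k<M}\bar n_k\lambda_k(y)=\sum_{k\notin B}|\lambda_k(\bar n)|\,y_k+\frac{P\,(y_M-\Theta)^2}{y_M\Theta}.\tag{12}$$

Average over the faces with weights $w_F$. The left side is nonpositive by Eq. (11), while each term on the right is nonnegative. Hence every face that occurs has $y_M=\Theta$ and, by (a), $y_k=0$ outside $B$. Condition (c) gives $y=\bar n$, so only $F=S$ occurs.

Finally, take $f=\delta\,\theta(x_M/\delta)$, where $\theta$ is smooth with compact support and $\theta'(0)=1$. As $\delta\to0$, $Lf\to P\,\mathbf 1_{x_M=0}$ under a polynomial bound. Therefore $\rho(x_M=0)=0$, and $\rho$ is a probability measure in the coordinates $u_k=\ln x_k$, $k\in B$.

*Step 3: the noise reaches every bright mode.* In these coordinates $L=X+D$, where

$$X=\sum_{j\in B}(x_j-\bar n_j)\,v_j,\qquad v_j=\sum_{k\in B}A_{kj}\,\partial_{u_k},\qquad D=Pe^{-u_M}\partial_{u_M}^2-\frac P\Theta\,\partial_{u_M}.$$

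We need two facts about $A$.

First, for $z\in\mathbb R^B$,

$$z_M=0\ \text{ and }\ (Az)_k=0\ \text{ for all }k\in B\quad\Longrightarrow\quad z=0.\tag{13}$$

Otherwise $\bar n+tz$ would violate (c) for small $t\neq0$. By antisymmetry, the block $(A_{kj})_{k\in S,\,j\in B}$ then has rank $|S|$. So $\partial_{u_M}$ and the $v_j$ span $\mathbb R^B$.

Second, the graph on $B$ defined by $A_{kj}\ne0$ is connected. A component $C$ not containing $M$ would give $0=\sum_{k\in C}\bar n_k\lambda_k(\bar n)=-\sum_{k\in C}\kappa_k\bar n_k<0$.

Let $\mathfrak g$ be the smallest set of vector fields that contains $\partial_{u_M}$ and $X$ and is closed under sums, commutators and multiplication by smooth functions. Since $[\partial_{u_M},X]=x_Mv_M$, we have $v_M\in\mathfrak g$.

If $v_i\in\mathfrak g$, then $m$ commutators of $v_i$ with $X$ give

$$\sum_{j\in B}(A_{ji})^m\,x_jv_j\in\mathfrak g\qquad(m\ge1).$$

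Subtract the term $j=M$. By (b), the remaining nonzero coefficients form an invertible Vandermonde system, so $v_j\in\mathfrak g$ whenever $A_{ji}\ne0$. This way of separating unequal couplings is known from oscillator networks [14]. Connectedness now gives $v_j\in\mathfrak g$ for all $j\in B$. Hence $\mathfrak g$ spans $\mathbb R^B$ at every point.

*Step 4: identification of the state.* Equation (3) reads $d\pi\propto e^{-V/\Theta}du$, with $V=\sum_{k\in B}(x_k-\bar n_ku_k)$.

The field $X$ is divergence free, and $XV=0$ by antisymmetry. So $X$ is antisymmetric with respect to $\pi$. Since $\bar n_M=\Theta$, direct differentiation gives

$$D=e^{V/\Theta}\,\partial_{u_M}\,Pe^{-u_M}e^{-V/\Theta}\,\partial_{u_M},$$

so $D$ is symmetric. Writing $\rho=h\pi$, Eq. (10) becomes $(D-X)h=0$ in the sense of distributions.

Hörmander's theorem [15] states that distributional solutions of $(Y_1^2+Y_0)h=0$ are smooth if the smooth vector fields $Y_0,Y_1$ and their iterated commutators span the tangent space everywhere. Here $Y_1=\sqrt P\,e^{-u_M/2}\partial_{u_M}$, and $Y_0$ differs from $-X$ by a smooth multiple of $\partial_{u_M}$. Step 3 verifies the hypothesis, so $h$ is smooth and nonnegative.

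Put $\phi(h)=h/(1+h)$. Then $(D-X)\phi(h)=Pe^{-u_M}\phi''(h)(\partial_{u_M}h)^2$, with $\phi''<0$. Let $\zeta\ge0$ be smooth, compactly supported and equal to 1 near the origin, and set $\zeta_r(u)=\zeta(u/r)$. Integration by parts gives

$$\int\zeta_r\,Pe^{-u_M}|\phi''(h)|\,(\partial_{u_M}h)^2\,d\pi=-\int\phi(h)\,L\zeta_r\,d\pi\le\int|L\zeta_r|\,d\pi .$$

The first-order terms of $L\zeta_r$ contribute $O(1/r)$, because $\pi$ has finite moments in $x$. The second-order term is $O(r^{-2}e^{-u_M})$ and is supported where $|u_M|=O(r)$. The marginal density of $u_M$ is at most $e^{u_M}/\Theta$, so this term also contributes $O(1/r)$.

Fatou's lemma now gives $\partial_{u_M}h=0$, and therefore $Xh=0$. Every field in $\mathfrak g$ then annihilates $h$, so $h$ is constant and $\rho=\pi$. This proves Theorem 1. ∎

*Step 5: finite gate time.* The $|B|$ linear forms $(Az)_k$, $k\in S$, and $\sum_j\kappa_jz_j$ are independent on $\mathbb R^B$. Indeed, if all of them vanish at $z$, then

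$$0=z\cdot Az=z_M(Az)_M,\qquad\Theta\,(Az)_M=\bar n\cdot Az=-z\cdot A\bar n=z_MP/\Theta .$$

Thus $z_M=(Az)_M=0$, and Eq. (13) gives $z=0$. There are consequently constants $\chi$ and $c_k$ with

$$z_0=\chi\sum_{j\in B}\kappa_jz_j+\sum_{k\in S}c_k(Az)_k .$$

On $B$, the vector $\bar n$ solves the linear system $(A\bar n)_k=\kappa_k$ for $k\in S$, and $\sum_j\kappa_j\bar n_j=P$. By (a), the bright set is unchanged for nearby $P$. Choosing $z=\partial\bar n/\partial P$ shows that $\chi=\partial\bar n_0/\partial P$.

Define

$$\Phi_\delta=-\chi\sum_jx_j+\sum_{k\in S}c_k\ln(x_k+\delta).$$

As $\delta\to0$, we have $\Phi_\delta\to\Phi_0$ and $L\Phi_\delta\to x_0-\bar n_0$ in $L^2(\pi)$. For the stationary chain, Dynkin's formula reads

$$\int_0^T\mathcal L_\varepsilon\Phi_\delta\,dt=\Phi_\delta(x(T))-\Phi_\delta(x(0))-\mathcal M_T,$$

where $\mathcal M_T$ is a martingale. By Theorem 1, as $\varepsilon\to0$,

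$$\langle\mathcal M_T^2\rangle=T\,\langle\mathcal L_\varepsilon(\Phi_\delta^2)-2\Phi_\delta\mathcal L_\varepsilon\Phi_\delta\rangle\longrightarrow2P\Theta\chi^2T .$$

Apply the triangle inequality in $L^2$, then let $\varepsilon\to0$ and afterwards $\delta\to0$. Every limit point of the standard deviation of $\int_0^Tx_0\,dt$ lies within $2\sqrt{{\rm Var}_\pi\Phi_0}$ of $|\chi|\sqrt{2P\Theta T}$.

The count $K$ differs from $\kappa_0\int_0^Tn_0\,dt$ by a martingale of variance $\kappa_0T\langle n_0\rangle$. Hence $\varepsilon K-\kappa_0\int_0^Tx_0\,dt\to0$ in $L^2$. Since $g_T^{(2)}-1={\rm Var}K/\langle K\rangle^2-1/\langle K\rangle$, Eq. (9) follows with $s=2\sqrt{{\rm Var}_\pi\Phi_0}/\bar n_0$. ∎

*Step 6: genericity.* Fix $B$. Take as coordinates $A$, $P$, the $\bar n_k$ for $k\in B$, and the $\lambda_k(\bar n)$ for $k\notin B$. They determine the loss rates through $\kappa_k=(A\bar n)_k-\lambda_k(\bar n)$, with $\lambda_k=0$ on $S$ and $\lambda_M=-P/\Theta$. This is a smooth map between spaces of equal dimension, so it sends null sets to null sets. In these coordinates, (a) and (b) fail only on hyperplanes.

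Suppose that (c) fails because of a fixed point $y$, and let $F$ be its support within $S$. We may assume $F\ne S$. Otherwise the nonnegative points of the line through $\bar n$ and $y$ are all fixed points, and we follow that line until a coordinate vanishes.

The rows of $A(y-\bar n)$ in $F\cup\{M\}$ vanish. In block notation, this says

$$A_{F\cup\{M\},\,S\setminus F}\;\bar n_{S\setminus F}\in{\rm range}\,A_{F\cup\{M\},\,F}.$$

The range has dimension at most $|F|$ in a space of dimension $|F|+1$. The two blocks contain independent entries of $A$, so the condition defines a null set. There are finitely many choices of $B$ and $F$, which proves the claim. ∎

*Conclusion.—* We have obtained the exact stationary statistics of a bright, slowly relaxing polariton condensate with any finite number of confined modes. The excess bunching equals the ratio of two mean occupations, that of the pumped level and that of the ground state. This turns the numerical size trend of Ref. [1] into the bounds of Eq. (7), and gives closed forms for a slow decline and for a plateau of $g^{(2)}(0)$. The fluctuations remain of order one at macroscopic occupation, unlike those found in the fast-thermalization limit [4,5].

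The limit is taken at a fixed number of modes, and we give no rate of convergence. Pulsed excitation, reservoir depletion, resonant pair scattering, a gain-only pump and the pumping of several levels are not covered. We have not fitted the data of Ref. [1]. The plateau height depends on ratios of phonon rates and need not be monotonic in the diameter. Equation (4) has no adjustable parameter, and could be tested in a trap fed through one level by measuring two mode occupations together with $g^{(2)}(0)$.
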